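\documentclass[11pt,fleqn]{article}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{conjecture}{Conjecture}[section]

\def\bk{\boldsymbol{k}}
\def\bkappa{\boldsymbol{\kappa}}
\def\bbE{\mathbb{E}}
\def\bbP{\mathbb{P}}

\title{Non-monotonicity of the mean waiting times with respect to the service limits in a $k$-limited polling system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a cyclic polling system with $N$ queues in which at most $k_i$ customers are served during a visit to queue $i$, and study how the mean waiting times depend on the limits $k_i$.
Borst, Boxma and Levy conjectured in 1995 that raising the limit of a queue lowers the mean waiting time at that queue and raises it at every other queue. We disprove this conjecture for every $N\ge 3$.
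By combining a regenerative argument with a fluid limit, we obtain an asymptotic formula for all the mean waiting times in a system where one queue receives rare and long customers. It shows that the mean waiting time at that queue can fall when the limit of another queue is raised, and that it can change direction arbitrarily many times. The switchover times and the other service times may have any light-tailed distributions.
We also show that removing the limit of the queue with the highest $c\mu$ index can increase the total waiting cost.

\smallskip
{\it Keywords}: polling system, $k$-limited service, mean waiting time, monotonicity, fluid limit, pseudo-conservation law
\end{abstract}

%
%
\section{Introduction} \label{sec:intro}

This paper is concerned with a polling system under the $k$-limited service discipline, a standard model of token-passing networks and of production facilities shared by several products (see the survey by Boon et al.\ \cite{Boon11}). The service limits are the means by which such a system gives priority to one queue over another. We ask whether they act in the expected direction, that is, whether favoring one queue is always \textit{at the expense of each of the others}.

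Let $Q_1,\dots,Q_N$ be queues attended by one server in cyclic order. Customers arrive at $Q_i$ according to a Poisson process with rate $\lambda_i>0$ and are served in order of arrival. Their service times are i.i.d.\ with mean $\beta_i$, and we set $\rho_i=\lambda_i\beta_i$. A visit to $Q_i$ ends when $k_i$ customers have been served or $Q_i$ is empty, whichever occurs first. Here $k_i\in\{1,2,\dots,\infty\}$, and $k_i=\infty$ means exhaustive service. The server then moves to the next queue, even if the system is empty. The switchover times from $Q_i$ to the next queue are i.i.d.\ for each $i$. All the arrival processes, service times and switchover times are mutually independent. For $\bk=(k_1,\dots,k_N)$, we denote by $w_i(\bk)$ the mean waiting time at $Q_i$ in steady state.

Borst, Boxma and Levy \cite{Borst95} (see also Borst \cite{Borst96}) studied the problem of choosing $\bk$ to minimize the waiting cost
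\[
\Gamma(\bk)=\sum_{i=1}^N c_i\lambda_i w_i(\bk),
\]
where $c_i>0$ is the cost per unit of waiting time at $Q_i$. In that study they made the following conjecture.
\begin{conjecture} \label{cj:BBL}
In a stable system, $w_i(\bk)$ is decreasing in $k_i$ and increasing in $k_j$ for every $j\ne i$.
\end{conjecture}

The role of the conjecture is seen from the identity
\begin{equation}
\Gamma(\bk)=\frac{c_j}{\beta_j}\sum_{i=1}^N\rho_i w_i(\bk)-\sum_{i\ne j}\Bigl(\frac{c_j}{\beta_j}-\frac{c_i}{\beta_i}\Bigr)\rho_i w_i(\bk).
\label{eq:cost_split}
\end{equation}
The first sum is nonincreasing in each limit; see Ref.\ \cite{Borst95} and the workload comparisons of Levy et al.\ \cite{Levy90}. Hence, if $Q_j$ has the highest index $c_j/\beta_j$, the conjecture implies that $k_j=\infty$ is optimal whatever the other limits are. This would be an analogue of the $c\mu$ rule for service limits.

Our main aim is to show that Conjecture \ref{cj:BBL} is false for every $N\ge 3$, even if monotonicity is understood in the weak sense. We let the customers of $Q_1$ have service time $n$ and arrival rate $n^{-3/2}$, serve them exhaustively, and take the other limits proportional to $n$. We prove that
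\begin{equation}
\lim_{n\to\infty}\frac{w_1(\bk)}{\sqrt n}=\frac12\Bigl(1+\sum_{m=1}^\infty C_m^2\Bigr),
\label{eq:aim}
\end{equation}
where $C_1,C_2,\dots$ are the cycle times of a fluid model given by an explicit recursion (Theorem \ref{th:limit}). We then show that the right-hand side can decrease in the limit of $Q_3$, and that it can have any number of local minima (Theorems \ref{th:three} and \ref{th:general}). The consequence drawn from \eqref{eq:cost_split} fails as well (Theorem \ref{th:cost}).

The difficulty of the conjecture is that the $k$-limited discipline lacks the branching property of Resing \cite{Resing93}, so that no general formula for the individual mean waiting times is known. The stability condition was established by Fricker and Ja\"{\i}bi \cite{Fricker94}, and the pseudo-conservation law of Boxma and Groenendijk \cite{Boxma87} gives one linear relation among the mean waiting times. Exact solutions exist for some two-queue models; see Winands et al.\ \cite{Winands09} and the references there. Heavy-traffic limits were obtained by Boon and Winands \cite{Boon14}. To our knowledge, the conjecture has been neither proved nor disproved before.
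The tools we combine are known ones. Conditioning on a single rare arrival is the basis of light-traffic analysis (Reiman and Simon \cite{Reiman89}). Fluid limits have been applied to the stability of polling systems (Dai and Meyn \cite{Dai95}). Rare long service times are a familiar source of counterexamples in queueing theory (see, for example, Gupta et al.\ \cite{Gupta10}).

The paper proceeds as follows. Section \ref{sec:preliminary} introduces the family of systems, their regeneration periods and the fluid model. In Section \ref{sec:main}, we prove \eqref{eq:aim} and disprove the conjecture, first for three queues and then for a general number of queues. Section \ref{sec:cost} treats the waiting cost and explains the mechanism through an example. Section \ref{sec:conclusion} states what remains open. Two auxiliary proofs are given in the appendices.

\medskip
\textit{Notation.}
The letters $K$ and $c$ denote positive constants that may change from line to line. They do not depend on $n$, $\bk$ or any time variable. We write $Y_n=o_P(n)$ if $Y_n/n\to0$ in probability and $Y_n=O_P(a_n)$ if $\{Y_n/a_n\}$ is tight. $\bbE[Y;E]$ is the expectation of $Y$ on the event $E$.

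%
%
\section{Preliminaries} \label{sec:preliminary}

\subsection{A queue of rare long customers}

We fix the arrival rates and service time distributions of $Q_2,\dots,Q_N$ and all the switchover time distributions. The customers of these queues are called \textit{short}, and we set
\[
\lambda=\sum_{i=2}^N\lambda_i,\qquad \rho=\sum_{i=2}^N\rho_i .
\]
The following condition is in force from now on.
\begin{assumption} \label{as:basic}
We have $\rho<1$. The switchover times and the service times of the short customers are positive, and their moment generating functions are finite near the origin.
\end{assumption}

The queue $Q_1$ depends on a positive integer $n$. Its customers, called \textit{long}, have the constant service time $\beta_1=n$ and arrive at rate $\lambda_1=n^{-3/2}$. Thus
\[
\rho_1=\lambda_1 n=n^{-1/2},\qquad \lambda_1n^2=\sqrt n .
\]
Let $A_i(t)$ and $X_i(t)$ be the number of customers and the amount of work arriving at $Q_i$ in $[0,t]$, and set $A(t)=\sum_{i\ge2}A_i(t)$ and $X(t)=\sum_{i\ge2}X_i(t)$.

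\subsection{Regeneration periods}

A \textit{cycle} begins whenever the server leaves $Q_1$, and it ends with the next visit to $Q_1$, which may have length zero. Let $S_m$ be the total switchover time in the $m$-th cycle, and set $s=\bbE S_1$. We start the first cycle at time $0$ with an empty system, and let $\tau$ be the first positive time at which a cycle begins with an empty system. The system regenerates at $\tau$.

Let $\tau^0$ be the corresponding time in the system obtained by deleting all the long customers, and let $\sigma$ be the arrival time of the first long customer. Then $\sigma$ is independent of $\tau^0$, and on $\{\sigma>\tau^0\}$ the two systems coincide up to $\tau=\tau^0$. Denote by $\bbP_u$ and $\bbE_u$ the probability and expectation given $\sigma=u$. Under $\bbP_u$, one long customer arrives at time $u$ and further ones arrive after $u$ at rate $\lambda_1$. For every nonnegative random variable $Y$,
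\begin{equation}
\bbE Y=\bbE[Y;\sigma>\tau^0]+\lambda_1\int_0^\infty e^{-\lambda_1u}\,\bbE_u[Y;u<\tau^0]\,du .
\label{eq:split}
\end{equation}

For a positive integer $b$, call a cycle \textit{$b$-small} if at its beginning there are no long customers and at most $b$ short ones. Let $G_b$ be the number of $b$-small cycles that begin in $[0,\tau)$.

\begin{proposition} \label{pr:work}
Suppose $k_i\ge b$ for all $i\ge2$. Then, for $t<\tau$,
\begin{equation}
t\le nA_1(t)+X(t)+\sum_{m\le 1+G_b+A_1(t)+A(t)/b}S_m .
\label{eq:work}
\end{equation}
Furthermore, there is $p_b\in(0,1)$, not depending on $n$, $\bk$ or $u$, such that
\begin{equation}
\bbP_u(G_b>l)\le(l+1)(1-p_b)^{l-1},\qquad l=1,2,\dots .
\label{eq:G}
\end{equation}
Both assertions also hold for the system without long customers.
\end{proposition}

\begin{proof}
A cycle that is not $b$-small serves at least one long customer or at least $b$ short ones. Hence at most $1+A_1(t)+A(t)/b$ such cycles begin in $[0,t]$. The server is always serving or switching, and by time $t$ it has served for at most $nA_1(t)+X(t)$ units of time. This gives \eqref{eq:work}.

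At the beginning of a $b$-small cycle, consider the time window whose length is the switchover time of that cycle plus the service times of the customers present. All these customers are served in the cycle, so the window is contained in the cycle. Call the cycle successful if nobody arrives in the window, except possibly the long customer at time $u$. Since $\lambda_1\le1$, the conditional probability of success given the past is at least
\[
p_b=\bbE e^{-(\lambda+1)S_1}\Bigl(\min_{i\ge2}\bbE e^{-(\lambda+1)B_i}\Bigr)^b,
\]
where $B_i$ is a service time at $Q_i$. A successful cycle ends with an empty system unless its window contains $u$, and this exception occurs at most once. Thus $G_b>l$ implies that at most one of the first $l$ $b$-small cycles is successful, which gives \eqref{eq:G}. The same argument applies when there are no long customers.
\end{proof}

Set $V=\tau^2+A(\tau)^2$ and $V^0=(\tau^0)^2+A(\tau^0)^2$. The next lemma follows from Proposition \ref{pr:work} by Chernoff bounds, and we prove it in Appendix \ref{sec:proof_moments}.

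\begin{lemma} \label{le:moments}
There are $n_0$ and $b_0$ such that, whenever $n\ge n_0$ and $k_i\ge b_0$ for all $i\ge2$,
\[
\bbP(\tau^0>t)\le Ke^{-ct},\qquad \bbE V^0\le K,\qquad \bbE_uV^2\le Kn^4\qquad(t,u>0).
\]
\end{lemma}

We only consider $n$ and $\bk$ as in this lemma. In particular, $\bbE\tau<\infty$ and the system is stable. By \eqref{eq:split} and the Cauchy--Schwarz inequality,
\begin{equation}
\bbE V\le K\sqrt n,\qquad
|\bbE\tau-\bbE\tau^0|\le\bbE[\tau+\tau^0;\sigma<\tau^0]\le K/\sqrt n .
\label{eq:moments}
\end{equation}
We also have $s\le\bbE\tau^0\le K$.

\subsection{Mean waiting times}

For $i\ge2$, let $L_i(t)$ be the number of customers waiting at $Q_i$ at time $t$. By Little's law and the renewal-reward theorem,
\begin{equation}
w_i(\bk)=\frac{\bbE R_i}{\lambda_i\,\bbE\tau},\qquad R_i=\int_0^\tau L_i(t)\,dt .
\label{eq:wi}
\end{equation}

Suppose $k_1=\infty$, and let $I$ be a stationary intervisit time of $Q_1$, that is, the time from a departure of the server from $Q_1$ to its next arrival there. This time is not affected by the arrivals at $Q_1$ during it. Hence the decomposition of Fuhrmann and Cooper \cite{Fuhrmann85} gives the standard formula
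\[
w_1(\bk)=\frac{\lambda_1n^2}{2(1-\rho_1)}+\frac{\bbE I^2}{2\,\bbE I}.
\]
Let $R_1$ be the sum of the squares of the intervisit times of $Q_1$ in $[0,\tau]$. The sum of these intervisit times has mean $(1-\rho_1)\bbE\tau$, and therefore
\begin{equation}
w_1(\bk)=\frac{1}{2(1-\rho_1)}\Bigl(\sqrt n+\frac{\bbE R_1}{\bbE\tau}\Bigr).
\label{eq:w1}
\end{equation}
Note that $R_i\le V$ for $1\le i\le N$.

Let $Z_i$ be the number of customers left at $Q_i$ at the end of a visit in steady state. The pseudo-conservation law \cite{Boxma87} states that
\begin{align}
\sum_{i=1}^N\rho_iw_i(\bk)
&=\frac{\bar\rho\sum_i\lambda_i\bbE B_i^2}{2(1-\bar\rho)}+\frac{\bar\rho\,\bbE S_1^2}{2s}
+\frac{s\bigl(\bar\rho^2-\sum_i\rho_i^2\bigr)}{2(1-\bar\rho)}
+\sum_{i=1}^N\beta_i\bbE Z_i ,
\label{eq:pcl}
\end{align}
where $\bar\rho=\rho_1+\rho$. On the right-hand side, only the last sum depends on $\bk$.

\subsection{Fluid model}

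The fluid model describes how the system recovers from one long customer, with time measured in units of $n$. The long customer is served during $[0,1]$. Work flows into $Q_i$ at rate $\rho_i$ from time $0$ on, switchovers take no time, and a visit to $Q_i$ lasts at most $\kappa_i$, where $\bkappa=(\kappa_2,\dots,\kappa_N)\in(0,\infty]^{N-1}$. In all fluid quantities, the indices $i$ and $j$ range over $\{2,\dots,N\}$.

Let $D_{i,m}$ be the total length of the first $m$ visits to $Q_i$, and set $\alpha_i=\rho_i/(1-\rho_i)$. The queue $Q_i$ is empty exactly when the time spent at $Q_i$ is $\alpha_i$ times the time spent elsewhere. Accordingly, we define $D_{i,0}=0$ and, for $m\ge1$,
\begin{equation}
D_{i,m}=\min\Bigl\{D_{i,m-1}+\kappa_i,\ \alpha_i\Bigl(1+\sum_{j<i}D_{j,m}+\sum_{j>i}D_{j,m-1}\Bigr)\Bigr\}.
\label{eq:recursion}
\end{equation}
This recursion also makes sense if some $\rho_i$ are zero. Define
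\[
v_{i,m}=D_{i,m}-D_{i,m-1},\qquad C_m=\sum_iv_{i,m},\qquad \Psi(\bkappa)=\sum_{m=1}^\infty C_m^2,
\]
and set $t_m=1+C_1+\dots+C_m$ and $t_\infty=1/(1-\rho)$.

\begin{proposition} \label{pr:fluid}
\begin{itemize}
\item[(i)] $D_{i,m}$ is nondecreasing in $m$ and in $\bkappa$. As $m\to\infty$, we have $D_{i,m}\to\rho_it_\infty$ and $t_m\to t_\infty$.
\item[(ii)] For fixed $\bkappa$, $\Psi(\bkappa)$ is continuous in $(\rho_2,\dots,\rho_N)$ on the set where all $\rho_i\ge0$ and $\rho<1$.
\end{itemize}
\end{proposition}

\begin{proof}
The right-hand side of \eqref{eq:recursion} is nondecreasing in $\kappa_i$ and in each $D$, and $\alpha_i(1+(\rho-\rho_i)t_\infty)=\rho_it_\infty$. Induction in the order of the visits therefore gives both monotonicity properties and the bound $D_{i,m}\le\rho_it_\infty$. Since $\kappa_i>0$, the limits $d_i$ satisfy $d_i=\alpha_i(1+\sum_{j\ne i}d_j)$, that is, $d_i=\rho_i(1+\sum_jd_j)$. Hence $d_i=\rho_it_\infty$.

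Each $C_m$ is nonnegative and continuous in the loads, and so is $\sum_mC_m=t_\infty-1$. By Scheff\'e's lemma, the sequence $(C_m)$ is continuous in $\ell^1$, and hence in $\ell^2$.
\end{proof}

Place the visits one after another from time $1$ on, and let $D_i(t)$ be the time spent at $Q_i$ up to time $t$. The area under the fluid content of $Q_i$ is
\[
H_i(\bkappa)=\int_0^{t_\infty}\bigl(\rho_it-D_i(t)\bigr)\,dt .
\]

%
%
\section{Dependence on the service limits} \label{sec:main}

\subsection{Methodology and preparation}

For $\bkappa\in(0,\infty]^{N-1}$, define the vector of limits $\bk_n(\bkappa)$ by
\[
k_1=\infty,\qquad k_i=\lceil\kappa_in/\beta_i\rceil\quad(i\ge2),
\]
where $\lceil\infty\rceil=\infty$. We first show that, under these limits, the mean waiting times are asymptotically determined by the fluid model. Any strict inequality between two values of $\Psi$ then carries over to the polling system for all large $n$, and it remains to analyze $\Psi$.

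Set $r_1=\Psi(\bkappa)$ and $r_i=H_i(\bkappa)/\beta_i$ for $i\ge2$.

\begin{proposition} \label{pr:conditional}
Let $\bk=\bk_n(\bkappa)$. For every $u>0$, $\varepsilon>0$ and $1\le i\le N$,
\[
\lim_{n\to\infty}\bbP_u\bigl(|R_i/n^2-r_i|>\varepsilon,\ u<\tau^0\bigr)=0 .
\]
\end{proposition}

\begin{proof}
All the statements below are made under $\bbP_u$ on the event $\{u<\tau^0\}$. The probability that a second long customer arrives in $[0,2t_\infty n]$ is at most $2t_\infty n\lambda_1\to0$, so we discard that event. Let $\zeta$ be the time at which the service of the first long customer starts. Up to $\zeta$, the server moves as in the system without long customers. Hence $\zeta\le\tau^0=O_P(1)$ and $\tau\ge\zeta+n$.

First, we show that
\begin{equation}
\tau=t_\infty n+o_P(n).
\label{eq:tau_limit}
\end{equation}
All the work that arrived by time $\tau$ has been done by then, so $\tau\ge n+X(\tau)$. Since $X(t)/t\to\rho$ almost surely, this gives the lower bound. For the upper bound, fix $y\in(0,1)$ and set $t=(1+y)t_\infty n$. Fix $b$ so large that $s\lambda(1+y)t_\infty/b<y$. For large $n$ we have $k_i\ge b$, and by \eqref{eq:work} the event $\{\tau>t\}$ implies
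\[
t-n-X(t)\le\sum_{m\le2+G_b+A(t)/b}S_m .
\]
The left-hand side is $yn+o_P(n)$. By \eqref{eq:G}, the right-hand side is $s\lambda t/b+o_P(n)$. Hence the probability of this event tends to $0$, and \eqref{eq:tau_limit} follows.

Next, let $\hat D_{i,m}$ be the total time spent at $Q_i$ up to the end of the $m$-th visit to $Q_i$ after $\zeta+n$, and let $\hat D_{i,0}$ be that up to $\zeta$. We show by induction in the order of the visits that
\begin{equation}
\hat D_{i,m}=nD_{i,m}+o_P(n).
\label{eq:D_limit}
\end{equation}
This holds for $m=0$ because $\hat D_{i,0}\le\zeta$. The switchover times of a fixed number of cycles after $\zeta+n$ are $O_P(1)$. Hence the $m$-th visit to $Q_i$ starts at time
\[
T=n+\sum_{j<i}\hat D_{j,m}+\sum_{j\ge i}\hat D_{j,m-1}+O_P(1).
\]
Its length is the smaller of the following two quantities. One is the sum of the next $k_i$ service times at $Q_i$, which is infinite if $\kappa_i=\infty$. Otherwise it is $\kappa_in+o_P(n)$ by the functional law of large numbers, since $O_P(n)$ customers have been served before. The other is the time needed to empty $Q_i$, which is
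\[
\inf\{v\ge0;\ X_i(T+v)\le\hat D_{i,m-1}+v\}=\frac{\rho_iT-\hat D_{i,m-1}}{1-\rho_i}+o_P(n).
\]
Here we use $\sup_{t\le2t_\infty n}|X_i(t)-\rho_it|=o_P(n)$ and $X_i(T)\ge\hat D_{i,m-1}$. Consequently,
\[
\hat D_{i,m}=\min\{\hat D_{i,m-1}+\kappa_in,\ \alpha_i(T-\hat D_{i,m-1})\}+o_P(n),
\]
and comparison with \eqref{eq:recursion} gives \eqref{eq:D_limit}. By the bound $D_{j,m}\le\rho_jt_\infty$, all the times involved are at most $t_\infty n+o_P(n)$.

Finally, fix $M\ge1$. By \eqref{eq:D_limit}, the $m$-th cycle after $\zeta+n$ has length $\hat C_m=nC_m+o_P(n)$, and the $M$-th one ends at $T_M=nt_M+o_P(n)$. Each of these cycles is an intervisit period of $Q_1$. Since both $\tau$ and $T_M$ are ends of cycles,
\[
\Bigl|R_1-\sum_{m=1}^M\hat C_m^2\Bigr|\le\zeta^2+(\tau-T_M)^2 .
\]
For $i\ge2$, by \eqref{eq:D_limit} and the functional law of large numbers, $L_i(nt)/n$ converges in probability to $(\rho_it-D_i(t))/\beta_i$, uniformly for $t\le T_M/n$. With probability tending to one, we also have
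\[
\Bigl|R_i-\int_0^{T_M}L_i(t)\,dt\Bigr|\le A(2t_\infty n)\,|\tau-T_M| .
\]
By \eqref{eq:tau_limit}, $|\tau-T_M|=(t_\infty-t_M)n+o_P(n)$. Letting $n\to\infty$ and then $M\to\infty$, we obtain the assertion.
\end{proof}

\begin{theorem} \label{th:limit}
For every $\bkappa\in(0,\infty]^{N-1}$ and $i\ge2$,
\[
\lim_{n\to\infty}\frac{w_1(\bk_n(\bkappa))}{\sqrt n}=\frac{1+\Psi(\bkappa)}{2},\qquad
\lim_{n\to\infty}\frac{w_i(\bk_n(\bkappa))}{\sqrt n}=\frac{H_i(\bkappa)}{\rho_i}.
\]
\end{theorem}

\begin{proof}
For $1\le i\le N$, set $e_n(u)=\bbE_u[\,|R_i/n^2-r_i|;u<\tau^0]$. Since $R_i\le V$, Lemma \ref{le:moments} shows that $R_i/n^2$ is bounded in $L^2(\bbP_u)$, uniformly in $n$ and $u$. Hence $e_n(u)\to0$ by Proposition \ref{pr:conditional}, and $e_n(u)\le K\,\bbP(\tau^0>u)^{1/2}\le Ke^{-cu}$. By dominated convergence, $\int_0^\infty e_n(u)\,du\to0$.

Apply \eqref{eq:split} to $Y=R_i$. Its first term is at most $\bbE V^0\le K$, and $\lambda_1n^2=\sqrt n$. Therefore
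\[
\frac{\bbE R_i}{\sqrt n}=r_i\int_0^\infty e^{-\lambda_1u}\,\bbP(\tau^0>u)\,du+o(1)=r_i\,\bbE\tau^0+o(1).
\]
By \eqref{eq:moments} and $\bbE\tau^0\ge s$, we obtain $\bbE R_i/(\sqrt n\,\bbE\tau)\to r_i$. The theorem now follows from \eqref{eq:wi} and \eqref{eq:w1}.
\end{proof}

\subsection{In the case of three queues}

Let $N=3$. To shorten the notation, we write
\[
\alpha=\alpha_2,\qquad\gamma=\alpha_3,\qquad g=\gamma(1+\alpha),\qquad\bkappa=(a,\kappa).
\]
The condition $\rho<1$ is equivalent to $\alpha\gamma<1$. We consider values of $a$ with
\begin{equation}
\alpha<a<\alpha g .
\label{eq:a_range}
\end{equation}
Then $\gamma a<g$, and the numbers
\[
q_l=\frac{g+l\gamma a}{l+1}=\gamma a+\frac{g-\gamma a}{l+1},\qquad l\ge0,
\]
decrease strictly from $q_0=g$ to $\gamma a$. The following proposition is the source of all our counterexamples.

\begin{proposition} \label{pr:derivative}
Assume \eqref{eq:a_range}, and let $l\ge1$ satisfy $q_{l-1}>a/\alpha$. On the interval $\max\{q_l,a/\alpha\}\le\kappa\le q_{l-1}$, the function $\Psi(a,\kappa)$ is a quadratic polynomial in $\kappa$, and
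\begin{equation}
\frac12\,\frac{\partial\Psi}{\partial\kappa}(a,\kappa)=l(l+1)(\kappa-q_l)-(a-\alpha).
\label{eq:derivative}
\end{equation}
Furthermore, $\Psi(a,\infty)=\Psi(a,g)$.
\end{proposition}

\begin{proof}
Recursion \eqref{eq:recursion} reads
\begin{align*}
&D_{2,m}=\min\{D_{2,m-1}+a,\ \alpha(1+D_{3,m-1})\},\\
&D_{3,m}=\min\{D_{3,m-1}+\kappa,\ \gamma(1+D_{2,m})\}.
\end{align*}
We have $D_{2,1}=\alpha$. If $D_{2,m}=\alpha+(m-1)a$ and $D_{3,m-1}=(m-1)\kappa$, then
\[
D_{3,m}=\min\{m\kappa,\ g+(m-1)\gamma a\}=m\min\{\kappa,q_{m-1}\}.
\]
For $m\le l$ this equals $m\kappa$, and then $D_{2,m+1}=\alpha+m\min\{a,\alpha\kappa\}=\alpha+ma$. For $m=l+1$ it equals $(l+1)q_l$. By induction,
\[
C_1=\alpha+\kappa,\qquad C_m=a+\kappa\quad(2\le m\le l),\qquad C_{l+1}=a+(l+1)q_l-l\kappa,
\]
and
\[
D_{2,l+1}=\alpha+la,\qquad D_{3,l+1}=\gamma(1+D_{2,l+1}).
\]
The last two values do not depend on $\kappa$. The increments of $D_{2,m}$ are at most $a$, and $\gamma a<\kappa$. Hence $D_{3,m}=\gamma(1+D_{2,m})$ for all $m\ge l+1$, and $C_m$ does not depend on $\kappa$ for $m\ge l+2$. It follows that
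\[
\frac12\,\frac{\partial\Psi}{\partial\kappa}=C_1+\dots+C_l-lC_{l+1}=l(l+1)(\kappa-q_l)-(a-\alpha).
\]
If $\kappa\ge g$, the same argument gives $D_{3,m}=\gamma(1+D_{2,m})$ for all $m\ge1$, which proves the last assertion.
\end{proof}

We can now disprove Conjecture \ref{cj:BBL}.

\begin{theorem} \label{th:three}
Let $N=3$, and suppose that
\begin{equation}
\rho_3(1+\rho_2)>2(1-\rho_2)(1-\rho_3).
\label{eq:load}
\end{equation}
Then there is $\varepsilon>0$ with the following property. For all sufficiently large $n$, there are finite limits $k_2$ and $k_3<k_3'$ such that both systems are stable and
\[
w_1(\infty,k_2,k_3')\le(1-\varepsilon)\,w_1(\infty,k_2,k_3).
\]
In particular, $w_1(\infty,k_2,k+1)<w_1(\infty,k_2,k)$ for some $k\ge k_3$.
\end{theorem}

\begin{proof}
Condition \eqref{eq:load} is equivalent to $g+\alpha\gamma>2$. It implies $g>1$, and it says that $q_1>a/\alpha$ when $a=\alpha$. Hence we can choose $a$ slightly larger than $\alpha$ so that \eqref{eq:a_range} holds and $q_1>a/\alpha$. By \eqref{eq:derivative} with $l=1$, the right derivative of $\Psi(a,\cdot)$ at $q_1$ is $-2(a-\alpha)<0$. Thus $\Psi(a,\kappa')<\Psi(a,q_1)$ for some finite $\kappa'>q_1$. Applying Theorem \ref{th:limit} to $(a,q_1)$ and $(a,\kappa')$ completes the proof.
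\end{proof}

\subsection{In the case of a general number of queues}

Further queues with small loads do not destroy the effect. Moreover, the effect is repeated on each of the intervals in Proposition \ref{pr:derivative}.

\begin{theorem} \label{th:general}
Let $N\ge3$. Fix any switchover time distributions and any service time distributions for $Q_2,\dots,Q_N$ as in Assumption \ref{as:basic}.
\begin{itemize}
\item[(i)] For every $\rho\in(2/3,1)$, there are arrival rates $\lambda_2,\dots,\lambda_N$ with total load $\rho$ such that, for all sufficiently large $n$, raising $k_3$ strictly decreases $w_1$ in some stable system.
\item[(ii)] For every $M\ge1$, there are arrival rates $\lambda_2,\dots,\lambda_N$ with the following property. For all sufficiently large $n$, there are limits $k_i$, $i\ne3$, and integers $k^{(0)}<k^{(1)}<\dots<k^{(2M)}$ such that the systems with $k_3=k^{(l)}$ are stable and their mean waiting times $w_1^{(l)}$ at $Q_1$ satisfy
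\[
w_1^{(0)}>w_1^{(1)}<w_1^{(2)}>\dots>w_1^{(2M-1)}<w_1^{(2M)} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Set $\kappa_i=\infty$ for $i\ge4$. If $\rho_4=\dots=\rho_N=0$, then $\Psi$ is the function of the three-queue model. By part (ii) of Proposition \ref{pr:fluid}, finitely many strict inequalities between its values persist under a small change of the loads that makes all of them positive and keeps their sum fixed. Any positive loads are realized by $\lambda_i=\rho_i/\beta_i$. In view of Theorem \ref{th:limit}, it therefore suffices to prove the corresponding inequalities for $\Psi$ when $N=3$.

(i) If $\rho>2/3$, then \eqref{eq:load} holds for $\rho_3=\rho-\rho_2$ and small $\rho_2>0$. The required inequality was obtained in the proof of Theorem \ref{th:three}.

(ii) Take $a=5/4$ and $\rho_2=\rho_3<1/2$, so that $\alpha=\gamma<1$. As $\rho_2\uparrow1/2$, we have $\alpha\to1$, $g\to2$ and
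\[
g-\gamma a\to\frac34,\qquad a-\alpha\to\frac14,\qquad q_M-\frac a\alpha\to\frac{3}{4(M+1)} .
\]
Hence, for $\rho_2$ close to $1/2$, condition \eqref{eq:a_range} holds, $q_M>a/\alpha$ and $g-\gamma a>a-\alpha$. For $1\le l\le M$, the right-hand side of \eqref{eq:derivative} increases from $-(a-\alpha)<0$ at $\kappa=q_l$ to $(g-\gamma a)-(a-\alpha)>0$ at $\kappa=q_{l-1}$. Thus each of the $M$ adjacent intervals $[q_l,q_{l-1}]$ contains a point at which $\Psi(a,\cdot)$ is strictly smaller than at both endpoints.
\end{proof}

\begin{remark} \label{re:finite}
The infinite limits in Theorems \ref{th:three} and \ref{th:general} can be replaced with finite ones. Fix $n$, and replace them with an integer $k$. On almost every sample path, the first regeneration period is unchanged once $k$ exceeds the number of its customers. By Lemma \ref{le:moments}, $\bbE\tau^4$ is bounded in $k$. Since $\sup_{t>0}A_1(t)/(1+t)$ has moments of all orders, the total waiting time at $Q_1$ in that period, which is at most $\tau A_1(\tau)$, is uniformly integrable in $k$. Hence $w_1$ converges to its original value as $k\to\infty$, and the strict inequalities persist.
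\end{remark}

Our construction needs a fairly high load, as the next proposition shows. It is proved in Appendix \ref{sec:proof_light}.

\begin{proposition} \label{pr:light}
If $\rho\le1/2$, then $\Psi(\bkappa)$ is nondecreasing in $\bkappa$.
\end{proposition}

%
%
\section{Waiting cost and an example} \label{sec:cost}

\subsection{The queue with the highest index}

We return to the consequence of Conjecture \ref{cj:BBL} drawn from \eqref{eq:cost_split}.

\begin{theorem} \label{th:cost}
Let $N\ge3$, and fix distributions as in Theorem \ref{th:general}. There are arrival rates $\lambda_2,\dots,\lambda_N$ with the following property. For all sufficiently large $n$, there are costs $c_i>0$ satisfying
\[
c_3/\beta_3>c_i/\beta_i\qquad\mbox{for all $i\ne3$}
\]
and a stable system with $k_3<\infty$ in which replacing $k_3$ with $\infty$ strictly increases $\Gamma$.
\end{theorem}

\begin{proof}
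For $N=3$, take $\rho_2=\rho_3=9/19$ and $a=1.44$. Then $\alpha=\gamma=0.9$, $g=1.71$, $q_1=1.503$ and $a/\alpha=1.6$, and \eqref{eq:a_range} holds. By Proposition \ref{pr:derivative},
\[
\Psi(a,1.6)-\Psi(a,\infty)=2\int_{1.6}^{1.71}\bigl(0.54-2(\kappa-1.503)\bigr)\,d\kappa=0.05192>0 .
\]
For $N>3$, add exhaustively served queues with loads so small that this difference stays positive. Denote the difference by $\Delta$. Let $\bk$ and $\bk'$ be the limits $\bk_n(\bkappa)$ for $\kappa_3=1.6$ and $\kappa_3=\infty$, respectively.

We estimate the last sum in \eqref{eq:pcl}. If $k_i=\infty$, then $Z_i=0$. Otherwise, customers are left at $Q_i$ only after a visit with $k_i$ services. There are at most $A(\tau)/k_i$ such visits in $[0,\tau]$, and each leaves at most $A(\tau)$ customers. A regeneration period contains at least one visit to $Q_i$, so that by \eqref{eq:moments}
\[
\bbE Z_i\le\bbE A(\tau)^2/k_i\le K/\sqrt n .
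\]
Hence $\sum_i\rho_iw_i(\bk')-\sum_i\rho_iw_i(\bk)\to0$.

Now take $c_1=\beta_1/2$ and $c_i=\beta_i$ for $i\ge2$. Then $\Gamma=\sum_i\rho_iw_i-w_1/(2\sqrt n)$, and Theorem \ref{th:limit} gives
\[
\lim_{n\to\infty}\bigl(\Gamma(\bk')-\Gamma(\bk)\bigr)=\Delta/4>0 .
\]
For each large $n$, the inequality $\Gamma(\bk')>\Gamma(\bk)$ persists when $c_3$ is increased slightly. This makes $Q_3$ the unique queue with the highest index.
\end{proof}

\subsection{An example}

Table \ref{tab:example} shows the first three cycles of the three-queue fluid model used in the last proof. The two systems agree from the third cycle on.

\begin{table}[htbp]
\caption{Visit and cycle times ($\rho_2=\rho_3=9/19$, $\kappa_2=1.44$)}
\begin{center}
\begin{tabular}{c|ccc|ccc}
 & \multicolumn{3}{c|}{$\kappa_3=1.6$} & \multicolumn{3}{c}{$\kappa_3=\infty$} \\
$m$ & $v_{2,m}$ & $v_{3,m}$ & $C_m$ & $v_{2,m}$ & $v_{3,m}$ & $C_m$ \\ \hline
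1 & 0.900 & 1.600 & 2.500 & 0.900 & 1.710 & 2.610 \\
2 & 1.440 & 1.406 & 2.846 & 1.440 & 1.296 & 2.736 \\
3 & 1.265 & 1.139 & 2.404 & 1.265 & 1.139 & 2.404
\end{tabular}
\end{center}
\label{tab:example}
\end{table}

The first visit to $Q_3$ lasts longer than the service of the long customer. As a result, $Q_2$ has more work at its second visit than at its first, and the second cycle is longer than the first. Removing the limit of $Q_3$ moves $0.11$ units of work from the second cycle to the first. The second visit to $Q_2$ cannot grow in response, because it has already reached its own limit. The visit times at $Q_3$ thus become less even, as one expects, but the cycle times become \textit{more} even. A customer who arrives at $Q_1$ during these cycles waits for the rest of the current one, and so benefits on average.

%
%
\section{Concluding remark} \label{sec:conclusion}

The intuition behind Conjecture \ref{cj:BBL} is that a higher limit leaves the mean visit time of a queue unchanged and makes its visit times more variable. Another queue, however, is affected by the sum of several visit times, and the example shows that one term of this sum can become more variable while the sum becomes less so.

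Our results refute the conjecture through its assertion about $k_j$ with $j\ne i$, and the mechanism uses two queues besides the observed one. We do not decide the case $N=2$, nor whether $w_i$ is always decreasing in its own limit $k_i$. Theorem \ref{th:cost} concerns the choice of one limit when the others are given, as happens when those are fixed by service guarantees. It leaves open whether the queue with the highest index can always be left unlimited when all the limits are optimized together.

%
%
\appendix

\section{Proof of Lemma \ref{le:moments}} \label{sec:proof_moments}

Set $\delta=(1-\rho)/3$, choose an integer $b_0\ge8\lambda s/\delta$, and let $n\ge4s$. Suppose that the following five inequalities hold at time $t$:
\begin{align*}
&nA_1(t)\le\delta t,\qquad X(t)\le(\rho+\delta)t,\qquad A(t)\le2\lambda t,\\
&1+G_{b_0}\le\frac{\delta t}{4s},\qquad\sum_{m\le3\delta t/(4s)}S_m<\delta t .
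\end{align*}
Then the sum in \eqref{eq:work} with $b=b_0$ has at most $3\delta t/(4s)$ terms, and the right-hand side of \eqref{eq:work} is less than $(\rho+3\delta)t=t$. Hence $\tau\le t$.

By Assumption \ref{as:basic}, Chernoff's bound and \eqref{eq:G}, each of the last four inequalities fails with probability at most $Ke^{-ct}$. Without long customers the first one always holds, so that $\bbP(\tau^0>t)\le Ke^{-ct}$. Under $\bbP_u$, the variable $A_1(t)$ is stochastically dominated by one plus a Poisson variable with mean $\lambda_1t$. Since $\lambda_1n\to0$, we have for all large $n$
\[
\bbP_u(nA_1(t)>\delta t)\le\exp\bigl(1+(e-1)\lambda_1t-\delta t/n\bigr)\le\exp\bigl(1-\delta t/(2n)\bigr).
\]
Therefore $\bbP_u(\tau>t)\le Ke^{-ct/n}$. Finally,
\[
\{A(\tau)>2\lambda t\}\subset\{\tau>t\}\cup\{A(t)>2\lambda t\},
\]
and the same inclusion holds for $\tau^0$. Integrating these tail bounds gives $\bbE V^0\le K$ and $\bbE_uV^2\le Kn^4$.
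\qed

\section{Proof of Proposition \ref{pr:light}} \label{sec:proof_light}

We first show that $v_{i,m+1}\le v_{i,m}$ for all $m\ge1$, by induction in the order of the visits. Let $E_{i,m}$ be the second argument of the minimum in \eqref{eq:recursion}, and set $E_{i,0}=0$, so that $D_{i,m}\le E_{i,m}$ for all $m\ge0$. If $v_{i,m}=\kappa_i$, the claim is immediate. Otherwise $D_{i,m}=E_{i,m}$, and hence
\[
v_{i,m+1}\le E_{i,m+1}-E_{i,m},\qquad v_{i,m}\ge E_{i,m}-E_{i,m-1}.
\]
For $m\ge1$, we have
\[
E_{i,m+1}-E_{i,m}=\alpha_i\Bigl(\sum_{j<i}v_{j,m+1}+\sum_{j>i}v_{j,m}\Bigr),
\]
while $E_{i,1}-E_{i,0}=\alpha_i(\sum_{j<i}v_{j,1}+1)$. Since $\sum_{j>i}v_{j,1}\le t_\infty-1\le1$, the induction hypothesis gives $E_{i,m+1}-E_{i,m}\le E_{i,m}-E_{i,m-1}$. This proves the claim, and therefore $C_m$ is nonincreasing in $m$.

Let $\bkappa'\ge\bkappa$, and mark the corresponding quantities with primes. By part (i) of Proposition \ref{pr:fluid}, $t_m'\ge t_m$ for all $m$ and $t_m'-t_m\to0$. Summation by parts yields
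\[
\Psi(\bkappa')-\Psi(\bkappa)\ge2\sum_{m=1}^\infty C_m(C_m'-C_m)=2\sum_{m=1}^\infty(t_m'-t_m)(C_m-C_{m+1})\ge0 .
\]
\qed

\begin{thebibliography}{99}

\bibitem{Boon11}
Boon, M.A.A., van der Mei, R.D.\ and Winands, E.M.M.,
Applications of polling systems,
\textit{Surveys in Operations Research and Management Science} \textbf{16} (2011), 67--82.

\bibitem{Boon14}
Boon, M.A.A.\ and Winands, E.M.M.,
Heavy-traffic analysis of $k$-limited polling systems,
\textit{Probability in the Engineering and Informational Sciences} \textbf{28} (2014), 451--471.

\bibitem{Borst96}
Borst, S.C.,
\textit{Polling Systems},
CWI Tracts, Stichting Mathematisch Centrum, Amsterdam (1996).

\bibitem{Borst95}
Borst, S.C., Boxma, O.J.\ and Levy, H.,
The use of service limits for efficient operation of multistation single-medium communication systems,
\textit{IEEE/ACM Transactions on Networking} \textbf{3} (1995), 602--612.

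\bibitem{Boxma87}
Boxma, O.J.\ and Groenendijk, W.P.,
Pseudo-conservation laws in cyclic-service systems,
\textit{Journal of Applied Probability} \textbf{24} (1987), 949--964.

\bibitem{Dai95}
Dai, J.G.\ and Meyn, S.P.,
Stability and convergence of moments for multiclass queueing networks via fluid limit models,
\textit{IEEE Transactions on Automatic Control} \textbf{40} (1995), 1889--1904.

\bibitem{Fricker94}
Fricker, C.\ and Ja\"{\i}bi, M.R.,
Monotonicity and stability of periodic polling models,
\textit{Queueing Systems} \textbf{15} (1994), 211--238.

\bibitem{Fuhrmann85}
Fuhrmann, S.W.\ and Cooper, R.B.,
Stochastic decompositions in the M/G/1 queue with generalized vacations,
\textit{Operations Research} \textbf{33} (1985), 1117--1129.

\bibitem{Gupta10}
Gupta, V., Harchol-Balter, M., Dai, J.G.\ and Zwart, B.,
On the inapproximability of M/G/K: why two moments of job size distribution are not enough,
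\textit{Queueing Systems} \textbf{64} (2010), 5--48.

\bibitem{Levy90}
Levy, H., Sidi, M.\ and Boxma, O.J.,
Dominance relations in polling systems,
\textit{Queueing Systems} \textbf{6} (1990), 155--171.

\bibitem{Reiman89}
Reiman, M.I.\ and Simon, B.,
Open queueing systems in light traffic,
\textit{Mathematics of Operations Research} \textbf{14} (1989), 26--59.

\bibitem{Resing93}
Resing, J.A.C.,
Polling systems and multitype branching processes,
\textit{Queueing Systems} \textbf{13} (1993), 409--426.

\bibitem{Winands09}
Winands, E.M.M., Adan, I.J.B.F., van Houtum, G.J.\ and Down, D.G.,
A state-dependent polling model with $k$-limited service,
\textit{Probability in the Engineering and Informational Sciences} \textbf{23} (2009), 385--408.

\end{thebibliography}
\end{document}
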